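\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\conv{\mathrm{conv}}
\def\vol{\mathrm{Vol}}
\def\GL{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ehrhart polynomials, valuations and shadows of integral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ehrhart polynomial of a lattice-face polytope is its volume term
plus the Ehrhart polynomial of one of its projections, so its
coefficients are volumes of projections. We prove that both statements
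hold for every integral polytope once the single projection is
replaced by a finite signed average of projections, with rational
weights depending only on the normal fan. This follows from a
description of all translation-invariant valuations on integral
polytopes. On any fixed fan, each of them is a linear combination of
the functions counting the lattice points of $P+T,$ where $T$ is a
point, a segment or a triangle; the even ones are combinations of the
volume and the numbers of lattice points in hyperplane projections. We
also obtain a discrete Aleksandrov projection theorem for each Ehrhart
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

A polytope in $\R^d$ is {\it integral} if its vertices belong to
$\Z^d.$ For such a polytope $P$ and a positive integer $m,$ write
$i(P,m)=|mP\cap\Z^d|.$ By a theorem of Ehrhart \cite{Ehr}, this is a
polynomial $\sum_k c_k(P)m^k,$ the {\it Ehrhart polynomial} of $P.$
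The coefficients $c_d,$ $c_{d-1}$ and $c_0$ have simple geometric
meanings. The others depend on the arithmetic of $P,$ and they can be
negative.

Liu found a setting in which every coefficient is a volume. Let
$\pi^{(k)}$ delete the last $k$ coordinates, and put $\pi=\pi^{(1)}.$
She proved that
\begin{equation}\label{liu}
i(P,m)=\vol(mP)+i(\pi(P),m)=\sum_{k=0}^d\vol_k(\pi^{(d-k)}(P))\,m^k,
\end{equation}
first for cyclic polytopes \cite{Liu1} and then for lattice-face
polytopes \cite{Liu2,Liu3}. In \cite{Liu4} she treated $k$-integral
polytopes, whose coefficients up to degree $k$ are given by
(\ref{liu}). All of these results require the faces of $P$ to be in
special arithmetic position with respect to the coordinate
projections. For general polytopes there are formulas of other kinds,
using weighted volumes of faces \cite{McM83,BV} or volumes of lattice
slices \cite{Bar}.

Here we remove all hypotheses on $P.$ We show (Theorem \ref{main1})
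that both equalities in (\ref{liu}) hold for every integral polytope
after averaging over finitely many lattice coordinate systems. The
coordinate systems and the weights can be chosen once for all
polytopes with a given normal fan.

The reason is a theorem about arbitrary translation-invariant
valuations on integral polytopes (Theorem \ref{main2}). On a fixed
fan, they are spanned by the functions $P\mapsto|(P+T)\cap\Z^d|$ with
$\dim T\le2,$ and for even valuations $\dim T\le1$ is enough. This is a
lattice counterpart of McMullen's conjecture, proved by Alesker
\cite{Ale}, that the functions $K\mapsto\vol(K+A)$ span a dense
subspace of the continuous translation-invariant valuations on convex
bodies. If $T$ may have any dimension, the lattice statement is a
consequence of Riemann--Roch and Poincar\'e duality on toric varieties
(see \cite{Mor,PK}). The new point is the bound on $\dim T,$ which has
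no continuous analogue: the functions $\vol(K+A)$ with $\dim A\le2$
contain no terms of degree less than $d-2.$

Two further comparisons should be made. That a single coefficient
$c_k$ is a combination of volumes of projections can also be deduced
from Klain's injectivity theorem \cite{Kla} together with Poincar\'e
duality. That argument does not give the first equality in
(\ref{liu}), and we do not use it. Also, discrete versions of
Aleksandrov's projection theorem were studied in \cite{GGZ,RYZ}. Those
papers count the images of the lattice points of $P,$ whereas we count
all lattice points in the image of $P,$ and our results do not decide
their questions.

Our weights are signed, as they must be in general. Thus, unlike
(\ref{liu}) or the recent theorem of Li and Shao on polypositroids
\cite{LS}, our formula does not prove that any coefficient is positive.

The method is to study a signed sum of polytopes on which the proposed
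spanning functions vanish. We cut it into rational polygons by
parallel lattice planes, and find that a sum of rounded support
functions of these polygons is linear (Section \ref{slices}). Comparing
the rounding errors in two nearby directions, we recover the number of
lattice points on each face of a projection, and from this the volumes
of all faces (Section \ref{faces}). These volumes determine every
valuation.

\section{Preliminaries}

All polytopes are nonempty and convex, and may have any dimension. For
a subset $S$ of a vector space with a lattice, $\L(S)$ is the set of
lattice points of $S,$ and $[S]$ is its indicator function. The {\it
direction space} of a polytope is the linear subspace parallel to its
affine hull. If $U$ is a rational subspace, $\vol_U$ is the volume on
$U$ and its translates for which $\L(U)$ has covolume $1.$ In
particular a point has volume $1$ when $U=\{0\}.$ We write $\vol_k$ for
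the volume on $\R^k,$ and $\vol=\vol_d.$

For a linear functional $u$ and a polytope $P,$ let $h_P(u)$ be the
maximum of $u$ on $P,$ and let $P^u$ be the face where it is attained.

\begin{defn}
A {\it valuation} is a real function $\varphi$ on the integral
polytopes in $\R^d$ such that
\begin{itemize}
\item[a)] $\sum a_j\varphi(P_j)=0$ whenever $\sum a_j[P_j]=0,$ and
\item[b)] $\varphi(P+z)=\varphi(P)$ for all $z\in\Z^d.$
\end{itemize}
It is {\it even} if $\varphi(-P)=\varphi(P)$ for all $P.$
\end{defn}

Translation invariance is thus part of our definition. For the
equivalence of a) with the usual additivity condition, see
\cite{McM09}. We will use the following standard facts
\cite[\S2]{BP}.

\begin{lem}\label{relations}
A linear relation among indicator functions of polyhedra remains true
when a fixed linear map is applied to all of them, and when a fixed
polyhedron is added to all of them in the sense of Minkowski. A linear
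relation among indicator functions of polyhedral cones remains true
when every cone is replaced by its polar.
\end{lem}

In particular, $P\mapsto|\L(P+T)|$ is a valuation for each polytope
$T,$ and so is the volume of a fixed projection of $P.$

\begin{defn}
Let $\Sigma$ be a complete rational fan in $(\R^d)^*.$ We denote by
$\PP(\Sigma)$ the set of integral polytopes whose normal fans are
refined by $\Sigma.$ For $P\in\PP(\Sigma)$ and $\sigma\in\Sigma,$ put
$$V_\sigma(P)=\vol_{\sigma^\perp}(P^u),$$
where $u$ is any point in the relative interior of $\sigma.$
\end{defn}

Here $P^u$ does not depend on the choice of $u$ and lies in a translate
of $\sigma^\perp.$ We have $V_{\{0\}}=\vol$ and
$V_\sigma(mP)=m^{d-\dim\sigma}V_\sigma(P).$ The set $\PP(\Sigma)$
contains all lattice points and is closed under dilation. Any finite
collection of integral polytopes lies in some $\PP(\Sigma).$ Every
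complete rational fan has a smooth projective refinement \cite{CLS},
and refining $\Sigma$ only enlarges $\PP(\Sigma).$

\begin{defn}
A {\it chain} is a finite formal sum $X=\sum a_j\langle P_j\rangle$ of
integral polytopes with real coefficients. Its {\it reflection} is
$X^-=\sum a_j\langle-P_j\rangle.$ Any real function $f$ of a polytope
is extended to chains by $f(X)=\sum a_jf(P_j).$
\end{defn}

\section{Shadows of integral polytopes}

\begin{defn}
For a primitive vector $v\in\Z^d,$ let $\pi_v:\R^d\to\R^d/\R v$ be the
quotient map, and give the target the lattice $\pi_v(\Z^d).$ We call
$\pi_v(P)$ the {\it shadow} of $P$ along $v,$ and set
$s_v(P)=|\L(\pi_v(P))|.$
\end{defn}

So $s_v(P)$ is the number of lines $z+\R v,$ $z\in\Z^d,$ that meet $P.$
Adding the segment $[0,v]$ to $P$ adds exactly one lattice point on
each of them. Hence
\begin{equation}\label{segment}
s_v(P)=|\L(P+[0,v])|-|\L(P)|,
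\end{equation}
and $s_v$ is an even valuation.

Our first theorem extends (\ref{liu}) to all integral polytopes.

\begin{thm}\label{main1}
Let $\Sigma$ be a complete rational fan in $(\R^d)^*.$ There are
$g_1,\dots,g_r\in\GL_d(\Z)$ and rational numbers $w_1,\dots,w_r$ with
sum $1$ such that, for every $P\in\PP(\Sigma),$
\begin{align}
i(P,m)&=\vol(mP)+\sum_{j=1}^r w_j\,i(\pi(g_jP),m)\label{first}\\
&=\sum_{j=1}^r w_j\sum_{k=0}^d\vol_k(\pi^{(d-k)}(g_jP))\,m^k.\label{second}
\end{align}
\end{thm}

Equality (\ref{second}) will follow from (\ref{first}) by induction on
$d.$ In turn, (\ref{first}) asserts that the even valuation
$|\L(P)|-\vol(P)$ is a combination of the $s_v.$ We will therefore
obtain it from the next theorem. By a {\it unimodular $k$-simplex} we
mean a lattice translate of $\conv(0,e_1,\dots,e_k),$ where
$e_1,\dots,e_k$ are part of a basis of $\Z^d.$

\begin{thm}\label{main2}
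Let $\Sigma$ be a complete rational fan in $(\R^d)^*,$ and let
$\varphi$ be a valuation.
\begin{itemize}
\item[(i)] There are finitely many unimodular simplices $T_j$ of
dimension at most $2$ and real numbers $w_j$ such that
$$\varphi(P)=\sum_j w_j\,|\L(P+T_j)|\qquad\text{for all }P\in\PP(\Sigma).$$
\item[(ii)] If $\varphi$ is even, there are finitely many primitive
vectors $v_j$ and real numbers $c,w_j$ such that
$$\varphi(P)=c\,\vol(P)+\sum_j w_j\,s_{v_j}(P)\qquad\text{for all }P\in\PP(\Sigma).$$
\end{itemize}
If $\varphi$ has rational values, the coefficients can be taken
rational.
\end{thm}

\begin{rem}
Triangles cannot be omitted from (i) when $d\ge2.$ Points and segments
give only even valuations, while the volume of the facet with a given
outer normal is a valuation that is not even.
\end{rem}

By linear duality, Theorem \ref{main2} is a statement about chains: a
chain on which the functions on the right vanish must be annihilated
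by $\varphi.$ The next two sections study such chains. In them we
assume $d\ge2.$

\section{Planar slices of a chain}\label{slices}

\subsection{Balanced chains}
A {\it splitting} is a decomposition $\Z^d=\Lambda\oplus\Lambda'$ with
$\Lambda$ of rank $2.$ Let $W$ be the plane spanned by $\Lambda,$ and
let $\Lambda^*\subset W^*$ be the dual lattice. The {\it slices} of an
integral polytope $P$ are the nonempty sets among
$$P_y=(P-y)\cap W,\qquad y\in\Lambda'.$$
They are finitely many rational polygons, segments and points. Sums
over $y$ will always be taken over the nonempty slices. For primitive
$n\in\Lambda^*,$ define
$$\Phi_P(n)=\sum_y\Big(\lfloor h_{P_y}(n)\rfloor+\frac12\Big),$$
and extend this linearly to obtain $\Phi_X(n)$ for a chain $X.$ Since
$(-P)_y=-(P_{-y}),$ we have $\Phi_{X^-}(n)=\Phi_X(-n).$

\begin{defn}
A chain $X$ is {\it balanced} if, for every splitting, $\Phi_X$ agrees
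on the primitive vectors of $\Lambda^*$ with a linear function on
$W^*.$
\end{defn}

\subsection{Adding a segment or a triangle}
Fix a splitting. The following two lemmas express the functions of
Theorem \ref{main2} through rounded support functions.

\begin{lem}\label{lseg}
Let $v\in\Lambda$ and $n\in\Lambda^*$ be primitive, with $n(v)=0.$
Then $s_v(P)=\Phi_P(n)+\Phi_P(-n).$
\end{lem}

\begin{proof}
The lattice lines parallel to $v$ are the lines
$y+\{x\in W: n(x)=c\}$ with $y\in\Lambda'$ and $c\in\Z.$ Such a line
meets $P$ exactly when $P_y\ne\emptyset$ and
$-h_{P_y}(-n)\le c\le h_{P_y}(n).$ The number of these integers $c$ is
$\lfloor h_{P_y}(n)\rfloor+\lfloor h_{P_y}(-n)\rfloor+1.$
\end{proof}

\begin{lem}\label{ltri}
Let $n_1,n_2$ be a basis of $\Lambda^*,$ and let $e_1,e_2$ be the basis
of $\Lambda$ dual to $-n_1,-n_2.$ Put $T=\conv(0,e_1,e_2)$ and
$E=\conv(e_1,e_2).$ For every polytope $Q\subset W,$
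$$|\L(Q+T)|-|\L(Q+E)|=\lfloor h_Q(n_1)\rfloor+\lfloor h_Q(n_2)\rfloor
-\lfloor h_Q(n_1+n_2)\rfloor+1.$$
\end{lem}

\begin{proof}
Use the coordinates $x_1=-n_1$ and $x_2=-n_2$ on $W.$ Let $C$ be the
nonnegative quadrant, and let $R=Q+C.$ Since $[T]-[E]=[C]-[C+E],$
Lemma \ref{relations} gives
\begin{equation}\label{corner}
[Q+T]-[Q+E]=[R]-[R+E].
\end{equation}
Let $a_1,a_2,a_0$ be the ceilings of the minima of $x_1,$ $x_2,$
$x_1+x_2$ on $Q.$ For $s\in\Z,$ let $R_s$ be the intersection of $R$
with the line $x_1+x_2=s.$ It is empty if $s<a_0,$ and is a segment or
a point otherwise. The same line meets $R+E$ in $R_{s-1}+E,$ which has
$|\L(R_{s-1})|+1$ lattice points if $s>a_0,$ and is empty otherwise.
For large $S$ we have $|\L(R_S)|=S-a_1-a_2+1.$ Therefore the sum of the
right side of (\ref{corner}) over the lattice points with
$x_1+x_2\le S$ is
$$|\L(R_S)|-(S-a_0)=a_0-a_1-a_2+1.$$
This is the claimed value, because $a_i=-\lfloor h_Q(n_i)\rfloor$ for
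$i=1,2,$ and $a_0=-\lfloor h_Q(n_1+n_2)\rfloor.$
\end{proof}

\begin{prop}\label{pbal}
Let $X=\sum a_j\langle P_j\rangle$ be a chain.
\begin{itemize}
\item[(i)] If $\sum a_j|\L(P_j+T)|=0$ for every unimodular simplex $T$
of dimension at most $2,$ then $X$ is balanced.
\item[(ii)] If $s_v(X)=0$ for every primitive $v,$ then $X+X^-$ is
balanced.
\end{itemize}
\end{prop}

\begin{proof}
In case (ii), Lemma \ref{lseg} shows that $\Phi_{X+X^-}=0$ for every
splitting.

For (i), fix a splitting. Let $b$ be the sum of the numbers of slices
of the $P_j,$ weighted by the $a_j,$ and let $\Psi=\Phi_X+b/2.$ If
$T\subset W,$ then $|\L(P+T)|=\sum_y|\L(P_y+T)|.$ Summing Lemma
\ref{ltri} over all slices thus gives
$$\Psi(n_1+n_2)=\Psi(n_1)+\Psi(n_2)$$
for every basis $n_1,n_2$ of $\Lambda^*.$ Applying this also to the
basis $n_1+n_2,-n_2,$ we get $\Psi(-n_2)=-\Psi(n_2).$ By the Euclidean
algorithm, every primitive vector occurs in a basis obtained from one
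of the bases $\pm n_1,\pm n_2$ by repeatedly replacing one member with
the sum of the two. So $\Psi$ agrees with a linear function. Finally,
$s_v(X)=0$ for all $v$ by (\ref{segment}), so $\Phi_X$ is odd by Lemma
\ref{lseg}. As $\Psi$ is odd too, $b=0$ and $\Phi_X=\Psi.$
\end{proof}

\section{Lattice points and volumes of faces}\label{faces}

Throughout this section $X=\sum a_j\langle P_j\rangle$ is a balanced
chain. We will show that its faces of dimension less than $d$ cancel in
volume.

\subsection{Rounding errors}

\begin{lem}\label{lround}
Fix a splitting.
\begin{itemize}
\item[(i)] The function $H(n)=\sum_j a_j\sum_y h_{(P_j)_y}(n)$ is
linear on $W^*.$
\item[(ii)] Suppose that a primitive $n\in\Lambda^*$ attains its
maximum at a single point on each slice of each $P_j.$ Then
$$\sum_j a_j\,\big|\{y: h_{(P_j)_y}(n)\in\Z\}\big|=0.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda$ be the linear function that agrees with $\Phi_X.$ The
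function $H-\lambda$ is continuous, positively homogeneous of degree
one, and bounded on primitive vectors. Every direction is a limit of
directions of primitive vectors with lengths tending to infinity, so
$H=\lambda.$ This proves (i). Writing
$\beta(x)=\lfloor x\rfloor+\frac12-x,$ it also shows that
\begin{equation}\label{beta}
\sum_j a_j\sum_y\beta\big(h_{(P_j)_y}(n)\big)=0
\qquad\text{for all primitive }n\in\Lambda^*.
\end{equation}

Now let $n$ be as in (ii). Complete it to a basis $n,n'$ of
$\Lambda^*,$ and choose an integer $D\ge1$ such that $Dz\in\Lambda$ for
every vertex $z$ of every slice. The vectors
$$n_N=(ND-1)\,n+D\,n'$$
are primitive, and their directions tend to that of $n$ as
$N\to\infty.$ For large $N,$ the functionals $n$ and $n_N$ are
therefore maximized at the same vertex $z$ of any given slice.
Moreover $n_N(z)\equiv-n(z)\pmod1.$ Since $\beta(x)+\beta(-x)$ equals
$1$ for $x\in\Z$ and $0$ otherwise, the sum of the equations
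(\ref{beta}) for $n$ and for $n_N$ is the assertion (ii).
\end{proof}

\subsection{Faces of a shadow}
Call a primitive vector $v$ {\it generic} if it does not lie in the
direction space of any face of dimension less than $d$ of any $P_j.$
(A polytope counts as a face of itself.) Adapting the positive boundary
of \cite{Liu2} to an arbitrary direction $w\ne0,$ we write
$$PB_w(Q)=\{z\in Q: z+\varepsilon w\notin Q\text{ for all }\varepsilon>0\}.$$

\begin{lem}\label{lpb}
If $v$ is generic and $w\in\pi_v(\Z^d)$ is primitive, then
$$\sum_j a_j\,\big|\L\big(PB_w(\pi_v(P_j))\big)\big|=0.$$
\end{lem}

\begin{proof}
Lift $w$ to $\tilde w\in\Z^d.$ Then $\Lambda=\Z v+\Z\tilde w$ is a
direct summand of $\Z^d;$ choose a complement $\Lambda'.$ Define
$n\in\Lambda^*$ by $n(v)=0$ and $n(\tilde w)=1.$ Let $P$ be one of the
$P_j.$

No point of $y+(P_y)^n$ is interior to $P$ in $\R^d,$ since moving it
in the direction $\tilde w$ takes it out of $P.$ So this convex set
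lies in a face of dimension less than $d.$ It also lies on a line
parallel to $v.$ As $v$ is generic, it is a point, and Lemma
\ref{lround}(ii) applies to $n.$

Every lattice point of $\R^d/\R v$ lies on exactly one of the lines
$\pi_v(y)+\R w,$ $y\in\Lambda'.$ This line meets $PB_w(\pi_v(P))$ only
if $P_y\ne\emptyset,$ and then in the single point
$\pi_v(y)+h_{P_y}(n)w.$ That point is a lattice point if and only if
$h_{P_y}(n)\in\Z.$ The lemma follows.
\end{proof}

\begin{prop}\label{pface}
If $v$ is generic and $u\ne0$ is a linear functional with $u(v)=0,$
then
$$\sum_j a_j\,|\L(\pi_v(P_j^u))|=0.$$
\end{prop}

\begin{proof}
Put $Z=\R^d/\R v$ and $Q_j=\pi_v(P_j).$ Regard $u$ as a functional on
$Z,$ so that $Q_j^u=\pi_v(P_j^u).$ For $z\in\L(Q_j),$ let $C_{j,z}$ be
the cone generated by $Q_j-z.$ For $w\ne0,$ we have $z\in PB_w(Q_j)$
if and only if $w\notin C_{j,z}.$ By Lemma \ref{lpb}, the function
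$$\sum_j a_j\sum_{z\in\L(Q_j)}\big([Z]-[C_{j,z}]\big)$$
vanishes at every nonzero rational point, and it clearly vanishes at
$0.$ It is constant on the relatively open cells of a rational
hyperplane arrangement, so it vanishes everywhere. Taking polar cones,
Lemma \ref{relations} gives
$$\sum_j a_j\sum_{z\in\L(Q_j)}\big([\{0\}]-[C_{j,z}^\circ]\big)=0.$$
Now evaluate at $u,$ and note that $u\in C_{j,z}^\circ$ if and only if
$z\in Q_j^u.$
\end{proof}

\subsection{From lattice points to volumes}
Let $U$ be a rational subspace of dimension $k\ge1,$ and let
$b_1,\dots,b_k$ be a basis of $\L(U).$ For an integer $t\ge2,$ put
$$p_t=b_1+tb_2+\dots+t^{k-1}b_k,\qquad \Gamma_t=\L(U)+\Z\,t^{-k}p_t.$$
Since $p_t$ is primitive, $\L(U)$ has index $t^k$ in $\Gamma_t.$

\begin{lem}\label{lequi}
For each $t,$ let $\mu_t$ be a $\Gamma_t$-invariant measure on $U$
giving mass $1$ to a fundamental domain of $\L(U).$ Then
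$\mu_t(F)\to\vol_U(F)$ as $t\to\infty,$ for every polytope
$F\subset U.$
\end{lem}

\begin{proof}
For $1\le i\le k,$ the vector $t^{-i}b_1+t^{1-i}b_2+\dots+t^{-1}b_i$ is
congruent to $t^{-i}p_t$ modulo $\L(U),$ so it lies in $\Gamma_t.$
These $k$ vectors have determinant $t^{-k}$ with respect to the $b_i,$
so they form a basis of $\Gamma_t.$ The translates of their half-open
parallelepiped tile $U.$ Each tile has diameter $O(1/t),$ and both its
mass and its volume equal $t^{-k}.$ Thus $|\mu_t(F)-\vol_U(F)|$ is at
most the total volume of the tiles meeting the boundary of $F$ in $U,$
which tends to $0.$
\end{proof}

\begin{prop}\label{pvol}
Let $\Sigma$ be a complete rational fan with $P_j\in\PP(\Sigma)$ for
all $j.$ Then $V_\sigma(X)=0$ for every cone $\sigma\ne\{0\}$ of
$\Sigma.$
\end{prop}

\begin{proof}
Let $U=\sigma^\perp$ and $k=\dim U,$ and keep the notation above.

{\it Case $k\le d-2.$} As $\dim\sigma\ge2,$ we can choose a rational
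$u\ne0$ in the relative interior of $\sigma$ such that $u^\perp$ is not
the direction space of a face of any $P_j.$ Extend $b_1,\dots,b_k$ to a
basis $b_1,\dots,b_{d-1}$ of $\L(u^\perp),$ and put
$$v_t=b_1+tb_2+\dots+t^{d-2}b_{d-1}.$$
The direction space of each face of dimension less than $d$ meets
$u^\perp$ in a proper subspace of $u^\perp,$ and such a subspace
contains $v_t$ for only finitely many $t.$ So $v_t$ is generic for
large $t,$ and Proposition \ref{pface} gives
\begin{equation}\label{count}
\sum_j a_j\,|\L(\pi_{v_t}(F_j))|=0,
\end{equation}
where $F_j\subset U$ is a lattice translate of $P_j^u.$ If $k=0,$ this
already says that $V_\sigma(X)=0.$

Let $k\ge1.$ Because $k\le d-2,$ we have $v_t\notin U,$ so $\pi_{v_t}$
is injective on $U.$ The points of $U$ that it sends to lattice points
are those of $U\cap(\Z^d+\R v_t).$ If $z+sv_t\in U$ with $z\in\Z^d,$
then $z\in u^\perp,$ and the coefficient of $b_{k+1}$ shows that
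$s\in t^{-k}\Z.$ Conversely, for such $s$ the coefficients of
$b_{k+1},\dots,b_{d-1}$ in $sv_t$ are integers. Hence
$U\cap(\Z^d+\R v_t)=\Gamma_t,$ and (\ref{count}) reads
$\sum a_j|F_j\cap\Gamma_t|=0.$ Apply Lemma \ref{lequi} with $\mu_t$
equal to $t^{-k}$ times the counting measure of $\Gamma_t.$ We obtain
$\sum a_j\vol_U(F_j)=0,$ as required.

{\it Case $k=d-1.$} Let $u\in\sigma$ be primitive, and choose
$e\in\Z^d$ with $u(e)=1.$ Take $t$ so large that, among the direction
spaces of the faces of dimension less than $d,$ only $U$ can contain
$p_t.$ Use the splitting
$$\Lambda=\Z p_t+\Z e,\qquad\Lambda'=\Z b_2+\dots+\Z b_k.$$
Let $n',n$ be the basis of $\Lambda^*$ dual to $p_t,e;$ thus $n=u|_W.$
For a polytope $Q\subset W,$ let $\ell(Q)$ be the length of $Q^n$ in
units of $p_t.$ For small $\varepsilon>0,$
$$h_Q(n+\varepsilon n')+h_Q(n-\varepsilon n')-2h_Q(n)=\varepsilon\,\ell(Q).$$
Lemma \ref{lround}(i) therefore implies
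\begin{equation}\label{length}
\sum_j a_j\sum_y\ell((P_j)_y)=0.
\end{equation}

Let $P$ be one of the $P_j.$ We claim that $\ell(P_y)$ is the length of
$P^u\cap(y+W).$ This is clear if that intersection is nonempty, since
it then equals $y+(P_y)^n.$ Suppose that it is empty and
$\ell(P_y)>0.$ Let $z$ be the midpoint of the segment $y+(P_y)^n,$ and
let $F$ be the face of $P$ having $z$ in its relative interior. Then
$F$ contains the segment, and $\dim F<d$ because
$z+\varepsilon e\notin P$ for $\varepsilon>0.$ By the choice of $t,$
the direction space of $F$ is $U.$ Since $F\ne P^u,$ the polytope $P$
has dimension $d$ and $F$ is its facet $P^{-u}.$ But then
$z+\varepsilon e\in P$ for small $\varepsilon>0,$ a contradiction.

By the claim, (\ref{length}) reads $\sum a_j\mu_t(F_j)=0.$ Here
$F_j=P_j^u-h_{P_j}(u)e\subset U,$ and $\mu_t$ is length, in units of
$p_t,$ on the union of lines $\L(U)+\R p_t.$ These measures satisfy the
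hypotheses of Lemma \ref{lequi}, so again $\sum a_j\vol_U(F_j)=0.$
\end{proof}

\section{Proof of the Main Theorems}

It remains to pass from volumes of faces to arbitrary valuations. The
statement we need belongs to the known theory of the polytope algebra
\cite{McM09,Mor,FS}. A proof is included in the next section.

\begin{prop}\label{pspan}
If $\Sigma$ is a smooth projective fan, then the restriction of any
valuation to $\PP(\Sigma)$ is a linear combination of the functions
$V_\sigma,$ $\sigma\in\Sigma.$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $\Sigma$ is smooth and projective. For $d=1,$
Proposition \ref{pspan} says that $\varphi$ is a combination of the
length and the constant $1,$ and both parts are immediate. Let $d\ge2.$

By Proposition \ref{pspan}, the restrictions of valuations to
$\PP(\Sigma)$ form a finite-dimensional space of functions. Each linear
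functional on this space is thus evaluation at a chain $X$ of polytopes
from $\PP(\Sigma).$ It suffices to show that $\varphi(X)=0$ whenever
$X$ is annihilated by all the functions allowed on the right side of
the asserted formula.

(i) By Propositions \ref{pbal}(i) and \ref{pvol}, $V_\sigma(X)=0$ for
$\sigma\ne\{0\}.$ Use Proposition \ref{pspan} to write
$|\L(P)|=\sum r_\sigma V_\sigma(P)$ on $\PP(\Sigma).$ Dilating a
$d$-dimensional $P$ and comparing leading terms gives $r_{\{0\}}=1.$
The hypothesis for $T=\{0\}$ now yields $V_{\{0\}}(X)=0.$ So all
$V_\sigma$ vanish on $X,$ and $\varphi(X)=0$ by Proposition
\ref{pspan}.

(ii) Let $Y=X+X^-,$ and let $\Sigma'$ be a smooth projective fan
refining $\Sigma$ and $-\Sigma.$ We have $\vol(Y)=2\vol(X)=0.$ By
Propositions \ref{pbal}(ii) and \ref{pvol}, $V_\sigma(Y)=0$ for all the
other cones of $\Sigma'.$ Proposition \ref{pspan} for $\Sigma'$ gives
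$0=\varphi(Y)=2\varphi(X).$

Finally, the coefficients in either formula solve a linear system,
which is rational when $\varphi$ has rational values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2}(ii) to $\varphi(P)=|\L(P)|,$ and evaluate at
$mP.$ This gives a finite sum with rational coefficients,
\begin{equation}\label{rec}
i(P,m)=c\,\vol(mP)+\sum_v\alpha_v\,i(\pi_v(P),m),\qquad P\in\PP(\Sigma).
\end{equation}
We may assume that $\PP(\Sigma)$ contains a $d$-dimensional polytope,
and then the coefficient of $m^d$ shows that $c=1.$ Taking $P$ to be a
point shows that $\sum\alpha_v=1.$

We proceed by induction on $d.$ For $d=1,$ take $r=1$ and $g_1=1.$ For
$d\ge2,$ choose $g_v\in\GL_d(\Z)$ sending $v$ to the last unit vector.
This identifies $\pi_v(P)$ with $\pi(g_vP).$ The normal fans of these
shadows, for $P\in\PP(\Sigma),$ are all refined by the fan that
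$\Sigma$ induces on $v^\perp.$ For that fan, induction supplies
matrices $g'_{v,l}\in\GL_{d-1}(\Z)$ and weights $w'_{v,l}$ with
$\sum_l w'_{v,l}=1.$ Define
$$g_{v,l}=\begin{pmatrix}g'_{v,l}&0\\0&1\end{pmatrix}g_v,
\qquad w_{v,l}=\alpha_v w'_{v,l}.$$
These weights have sum $1.$ The polytope
$\pi(g_{v,l}P)=g'_{v,l}\,\pi(g_vP)$ has the same Ehrhart polynomial as
$\pi_v(P),$ so (\ref{rec}) becomes (\ref{first}). Substituting the
$(d-1)$-dimensional case of (\ref{second}) into (\ref{rec}), and using
$\vol(g_{v,l}P)=\vol(P),$ gives (\ref{second}).
\end{proof}

The theorems have the following consequences for pairs of polytopes.
Part (iii) is a discrete Aleksandrov projection theorem.

\begin{cor}
Let $P,Q\subset\R^d$ be integral polytopes, and let $1\le k\le d-1.$
\begin{itemize}
\item[(i)] If $s_v(P)=s_v(Q)$ for all primitive $v,$ then
$i(P,m)-i(Q,m)=(\vol(P)-\vol(Q))\,m^d.$
\item[(ii)] We have $c_k(\pi_v(P))=c_k(\pi_v(Q))$ for all primitive $v$
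if and only if the orthogonal projections of $P$ and $Q$ to each
$k$-dimensional subspace have equal volumes. In this case
$c_k(P)=c_k(Q).$
\item[(iii)] If $P$ and $Q$ are $d$-dimensional and symmetric about the
origin, and $c_k(\pi_v(P))=c_k(\pi_v(Q))$ for all primitive $v,$ then
$P=Q.$
\end{itemize}
\end{cor}

\begin{proof}
Choose $\Sigma$ such that $\PP(\Sigma)$ contains $P,$ $Q$ and some
$d$-dimensional polytope. Let $\varphi$ be an even valuation that is
homogeneous of degree $l<d.$ Apply the formula of Theorem
\ref{main2}(ii) to dilates and compare coefficients. We find that $c=0$
and that
\begin{equation}\label{homog}
\varphi(R)=\sum_j w_j\,s_{v_j}(R)=\sum_j w_j\,c_l(\pi_{v_j}(R)),
\qquad R\in\PP(\Sigma).
\end{equation}
Taking $\varphi=c_l$ proves (i).

Since rational subspaces are dense, the condition on volumes in (ii)
means that $\vol_k(\pi^{(d-k)}(gP))=\vol_k(\pi^{(d-k)}(gQ))$ for all
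$g\in\GL_d(\Z).$ It follows from the condition on shadows by
(\ref{homog}), applied to $\varphi(R)=\vol_k(\pi^{(d-k)}(gR)).$ The
converse follows from (\ref{second}) in dimension $d-1,$ and the
equality $c_k(P)=c_k(Q)$ from (\ref{second}) in dimension $d.$

Aleksandrov's theorem \cite[Chapter 3]{Gar} states that a
$d$-dimensional convex body symmetric about the origin is determined by
the volumes of its $k$-dimensional orthogonal projections. Hence (ii)
implies (iii).
\end{proof}

\section{Proof of Proposition \ref{pspan}}

The argument follows the approach of Pukhlikov and Khovanskii
\cite{PK}. Let $u_1,\dots,u_N$ be the primitive generators of the rays
of $\Sigma.$ For $h\in\R^N,$ put
$$P(h)=\{x\in\R^d: u_i(x)\le h_i\text{ for all }i\}.$$
Let $C\subset\R^N$ be the set of $h$ for which the function that is
linear on the cones of $\Sigma$ and has values $h_i$ at the $u_i$ is
convex. This is a rational polyhedral cone. It has nonempty interior
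because $\Sigma$ is projective, and for $h$ in the interior the normal
fan of $P(h)$ is $\Sigma.$ Because $\Sigma$ is smooth, $h\mapsto P(h)$
is a bijection from $C\cap\Z^N$ to $\PP(\Sigma).$ It takes sums to
Minkowski sums.

Write $\partial_i=\partial/\partial h_i.$ Let $J$ be the ideal of
$\R[\partial_1,\dots,\partial_N]$ generated by
\begin{itemize}
\item[a)] the linear forms $\sum_i u_i(z)\partial_i,$ for $z\in\Z^d,$
and
\item[b)] the products $\prod_{i\in I}\partial_i,$ where the $u_i,$
$i\in I,$ do not lie in a common cone of $\Sigma.$
\end{itemize}

\begin{lem}\label{lpoly}
For each valuation $\varphi$ there is a polynomial $f$ on $\R^N,$
annihilated by $J,$ such that $\varphi(P(h))=f(h)$ for all
$h\in C\cap\Z^N.$
\end{lem}

\begin{proof}
Let $h^{(1)},\dots,h^{(r)}$ generate the semigroup $C\cap\Z^N.$ By a
theorem of McMullen \cite{McM77},
$\varphi\big(\sum_l m_lP(h^{(l)})\big)$ is a polynomial in the
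nonnegative integers $m_1,\dots,m_r.$ Its value depends only on
$\sum m_lh^{(l)}.$ The polynomial is therefore invariant under
translation by the integer vectors, and hence by all vectors, in the
kernel of the surjection $\R^r\to\R^N,$ $(m_l)\mapsto\sum m_lh^{(l)}.$
So it descends to a polynomial $f$ on $\R^N.$

The translation invariance of $\varphi$ shows that the forms in a)
annihilate $f.$ Let $I$ be as in b), and let $h\in\Z^N$ be such that
$h-[0,1]^N$ lies in the interior of $C.$ Write $\mathbf 1_K$ for the
indicator vector of $K\subset I.$ Then
$$\sum_{K\subset I}(-1)^{|K|}[P(h-\mathbf 1_K)]$$
is the indicator function of the set of $x\in P(h)$ with
$u_i(x)>h_i-1$ for all $i\in I.$ This set is empty. Indeed, given such
an $x,$ replacing $h_i$ by $u_i(x)$ for $i\in I$ would produce a
polytope with normal fan $\Sigma$ whose facets indexed by $I$ all
contain $x.$ It follows that
$\prod_{i\in I}(1-e^{-\partial_i})f$ vanishes at all these $h,$ and
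hence identically. The operator $1-e^{-\partial_i}$ is the product of
$\partial_i$ and a power series in $\partial_i$ with constant term $1,$
which acts invertibly on polynomials. Thus
$\big(\prod_{i\in I}\partial_i\big)f=0.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{pspan}]
We use the following facts \cite[\S\S5.2--5.3]{Ful}. The graded ring
$A=\R[\partial_1,\dots,\partial_N]/J$ is the cohomology ring of the
toric variety of $\Sigma.$ It satisfies Poincar\'e duality with
one-dimensional top part $A_d,$ and it is spanned by the monomials
$\partial_\sigma=\prod_{u_i\in\sigma}\partial_i,$ $\sigma\in\Sigma.$ On
$C,$ the volume of $P(h)$ is a homogeneous polynomial $V(h)$ of degree
$d,$ and $\partial_\sigma V(h)=V_\sigma(P(h)).$

The polynomials annihilated by the homogeneous ideal $J$ form a space
dual to $A,$ hence of dimension $\dim A.$ By Lemma \ref{lpoly} this
space contains $V,$ and so it contains $aV$ for all $a\in A.$ Since
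$V\ne0,$ no nonzero element of $A_d$ annihilates $V.$ By Poincar\'e
duality, the map $a\mapsto aV$ is then injective. Comparing dimensions,
every polynomial annihilated by $J$ has the form $aV,$ and is thus a
combination of the $\partial_\sigma V.$ Lemma \ref{lpoly} completes the
proof.
\end{proof}

\section{Examples and further discussion}

\subsection{Examples}
We first illustrate (\ref{first}), written in the form (\ref{rec}).

\begin{ex}[The standard tetrahedron]
Let $P=\conv(0,e_1,e_2,e_3),$ so that
$i(P,m)=\frac16m^3+m^2+\frac{11}6m+1.$ Its shadows along $(0,0,1),$
$(1,1,-1)$ and $(1,1,1)$ are a unimodular triangle, a unit square, and
a triangle of area $\frac32$ with one interior lattice point. With the
weights $\frac16,\frac23,\frac16$ we get
$$i(P,m)=\frac{m^3}6+\frac16\cdot\frac{m^2+3m+2}2+\frac23\,(m+1)^2
+\frac16\cdot\frac{3m^2+3m+2}2.$$
\end{ex}

\begin{ex}[Negative weights]
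Let $q\ge3$ be odd, and let $P=\conv(0,e_1,e_2,(1,1,q))$ be the Reeve
tetrahedron, with $i(P,m)=\frac q6m^3+m^2+(2-\frac q6)m+1.$ Its shadows
along $e_3,$ $e_1-e_2$ and $e_1$ have the Ehrhart polynomials
$$(m+1)^2,\qquad\frac q2m^2+\frac32m+1,\qquad\frac q2m^2+\frac{q+2}2m+1.$$
So (\ref{rec}) holds for $P$ with the weights $1,$ $\frac q{3(q-1)}$
and $-\frac q{3(q-1)}.$ For $q\ge13$ no choice of nonnegative weights
works, since $c_1(P)<0$ while every integral polygon has a positive
linear coefficient.
\end{ex}

The next two examples show that the remaining hypotheses of Theorem
\ref{main1} are needed.

\begin{ex}[The weights must depend on the fan]
Let $d\ge2,$ and suppose that one choice of $g_j$ and $w_j$ served for
all integral polytopes. Let $\lambda_j$ be the first row of $g_j.$ The
linear term of (\ref{second}) for the segment $[0,z]$ gives
$\sum w_j|\lambda_j(z)|=1$ for every primitive $z.$ This is impossible:
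as in the proof of Lemma \ref{lround}, a continuous, positively
homogeneous function that is bounded on primitive vectors is zero.
\end{ex}

\begin{ex}[The vertices must be integral]
In $\R^2,$ consider the formal sum of points
$$\langle(\tfrac12,0)\rangle+\langle(0,\tfrac12)\rangle
+\langle(\tfrac12,\tfrac12)\rangle-\langle(0,0)\rangle.$$
For each primitive $v,$ exactly one of the first three points has a
lattice point as its shadow. So the area and all the $s_v$ vanish on
this sum, but its number of lattice points is $-1.$ Hence no formula
of the form (\ref{first}) holds for all four points.
\end{ex}

\subsection{Further discussion}
For a given fan, weights as in Theorem \ref{main1} can be found by
linear algebra: one adds directions $v$ until the span of the
polynomials $s_v(P(h))$ contains $|\L(P(h))|-\vol(P(h)).$ Theorem
\ref{main2} guarantees that this process stops, but we have not
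estimated its length.

\begin{ques}
In fixed dimension, can the matrices $g_j$ and the weights $w_j$ be
computed from $\Sigma$ in polynomial time?
\end{ques}

For lattice-face polytopes a single weight, equal to $1,$ suffices.
More generally, whenever the weights in (\ref{second}) are nonnegative,
a $d$-dimensional polytope satisfying it has positive Ehrhart
coefficients. It is still unknown whether the Birkhoff polytopes have
positive Ehrhart coefficients (see \cite{Liu5} for this problem), which
suggests the following.

\begin{ques}
Which integral polytopes satisfy (\ref{second}) with nonnegative
weights? Do the Birkhoff polytopes, taken in their affine hulls?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ale} S.~Alesker, \emph{Description of translation invariant
valuations on convex sets with solution of P.~McMullen's conjecture},
Geom. Funct. Anal. \textbf{11} (2001), 244--272.

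\bibitem{Bar} A.~Barvinok, \emph{Computing the Ehrhart
quasi-polynomial of a rational simplex}, Math. Comp. \textbf{75}
(2006), 1449--1466.

\bibitem{BP} A.~Barvinok and J.~E. Pommersheim, \emph{An algorithmic
theory of lattice points in polyhedra}, New perspectives in algebraic
combinatorics, MSRI Publ. 38, Cambridge Univ. Press, 1999, 91--147.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin
formula for polytopes}, Mosc. Math. J. \textbf{7} (2007), 355--386.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric
varieties}, Amer. Math. Soc., 2011.

\bibitem{Ehr} E.~Ehrhart, \emph{Sur les poly\`edres rationnels
homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris
\textbf{254} (1962), 616--618.

\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties},
Princeton Univ. Press, 1993.

\bibitem{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on
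toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{Gar} R.~J. Gardner, \emph{Geometric tomography}, 2nd ed.,
Cambridge Univ. Press, 2006.

\bibitem{GGZ} R.~J. Gardner, P.~Gronchi and C.~Zong, \emph{Sums,
projections, and sections of lattice sets, and the discrete
covariogram}, Discrete Comput. Geom. \textbf{34} (2005), 391--409.

\bibitem{Kla} D.~A. Klain, \emph{Even valuations on convex bodies},
Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.

\bibitem{LS} Y.~Li and S.~Shao, \emph{Polypositroids are Ehrhart
positive}, arXiv:2611.36392.

\bibitem{Liu1} F.~Liu, \emph{Ehrhart polynomials of cyclic polytopes},
J. Combin. Theory Ser. A \textbf{111} (2005), 111--127.

\bibitem{Liu2} F.~Liu, \emph{Ehrhart polynomials of lattice-face
polytopes}, arXiv:math/0512616.

\bibitem{Liu3} F.~Liu, \emph{A note on lattice-face polytopes and their
Ehrhart polynomials}, arXiv:0810.4655.

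\bibitem{Liu4} F.~Liu, \emph{Higher integrality conditions, volumes and
Ehrhart polynomials}, arXiv:0911.2051.

\bibitem{Liu5} F.~Liu, \emph{On positivity of Ehrhart polynomials},
arXiv:1711.09962.

\bibitem{McM77} P.~McMullen, \emph{Valuations and Euler-type relations
on certain classes of convex polytopes}, Proc. London Math. Soc. (3)
\textbf{35} (1977), 113--135.

\bibitem{McM83} P.~McMullen, \emph{Weakly continuous valuations on
convex polytopes}, Arch. Math. \textbf{41} (1983), 555--564.

\bibitem{McM09} P.~McMullen, \emph{Valuations on lattice polytopes},
Adv. Math. \textbf{220} (2009), 303--323.

\bibitem{Mor} R.~Morelli, \emph{The $K$-theory of a toric variety},
Adv. Math. \textbf{100} (1993), 154--182.

\bibitem{PK} A.~V. Pukhlikov and A.~G. Khovanskii, \emph{A
Riemann--Roch theorem for integrals and sums of quasipolynomials over
virtual polytopes}, St. Petersburg Math. J. \textbf{4} (1993),
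789--812.

\bibitem{RYZ} D.~Ryabogin, V.~Yaskin and N.~Zhang, \emph{Unique
determination of convex lattice sets}, Discrete Comput. Geom.
\textbf{57} (2017), 582--589.

\end{thebibliography}

\end{document}
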